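\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{A short interval average for sums of a prime and a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $r(N)=\sum_{n+m^2=N}\Lambda(n)$ the weighted number of ways of
writing $N$ as a prime power plus a square. We show, unconditionally, that
\[
  \sum_{X<N\le X+H} r(N)
  \sim
  \frac23\bigl((X+H)^{3/2}-X^{3/2}\bigr)
\]
for $X^{2/7+\eps}\le H\le X$, with a relative error of the same quality as
in the Prime Number Theorem. The exponent $2/7=0.2857\ldots$ replaces
Suzuki's $0.3368\ldots$; the Riemann Hypothesis gives $1/4$.
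\end{abstract}
\maketitle

\section{Introduction}

Hardy and Littlewood \cite{HardyL1923} predicted an asymptotic formula for
the number of representations of a large non-square as a prime plus a square.
Their conjecture is open, and so is the weaker problem of proving it on
average over every interval $(X,X+H]$ with $H$ a small power of $X$.
Here we shorten the intervals for which this can be done. Setting
\[
  r(N)=\sum_{\substack{n+m^2=N\\ n,m\ge1}}\Lambda(n)
  \qquad\text{and}\qquad
  \LL=(\log X)^{3/5}(\log\log X)^{-1/5},
\]
where $\Lambda$ is the von Mangoldt function, we obtain the following.

\begin{Theorem}
\label{main}
There is an absolute constant $c>0$ such that, for every $\eps>0$ and all
large $X$,
\[
  \sum_{X<N\le X+H} r(N)
  =
  \frac23\bigl((X+H)^{3/2}-X^{3/2}\bigr)
  +
  O_\eps\bigl(HX^{1/2}e^{-c\LL}\bigr)
\]
uniformly for $X^{2/7+\eps}\le H\le X$.
\end{Theorem}

Proper prime powers contribute $O(H^{1/2}X^{1/2})$ to the left-hand side, so
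the formula also holds with $n$ restricted to primes.

Mikawa \cite{Mikawa1993} and Perelli and Pintz \cite{PerelliP1995} obtained
the Hardy--Littlewood formula for almost all integers in intervals of length
$X^{1/2+\eps}$. The average in Theorem~\ref{main} was studied by Languasco and
Zaccagnini \cite{LanguascoZ2017}. They reached intervals slightly shorter than
$X^{1/2}$ unconditionally, and the exponent $1/4$ on the Riemann Hypothesis
(RH). The best unconditional exponent we know of is
\[
  \frac{32-4\sqrt{15}}{49}=0.3368\ldots,
\]
due to Suzuki \cite{Suzuki2018}, whose proof rests on zero-density estimates.
Theorem~\ref{main} removes more than half of the distance between this value
and $1/4$. It does not reach $1/4$, and the problem of attaining the RH range
unconditionally remains open.

Theorem~\ref{main} is deduced from a bound for exponential sums over primes.
To state it we fix, by the Vinogradov--Korobov form of the Prime Number Theorem
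(see \cite[Chapter 8]{IwaniecK2004}), a constant $c_0>0$ such that
\begin{equation}
\label{PNT}
  \sum_{n\le x}\Lambda(n)=x+O(\eta X)
  \quad\text{for $0\le x\le X$,}
  \qquad\text{where}\quad \eta=e^{-c_0\LL}.
\end{equation}
We write $e(x)=e^{2\pi i x}$. The notation $A\lesssim B$ means that
$A\ll_\delta X^\delta B$ for every $\delta>0$, and $A\approx B$ means
$A\lesssim B\lesssim A$. In particular every fixed power of $\eta$ is
$\approx1$. Let $u_0=3-\sqrt5$. We call a smooth function $w$ on $\R$
\emph{admissible} if it is supported in $[0,1]$, vanishes within distance
$\eta/2$ of the points $0$, $u_0$, $1$, and satisfies
$w^{(j)}\ll_j\eta^{-j-1}$ for all $j\ge0$.

\begin{Theorem}
\label{expsum}
Let $w$ be admissible and $1/2\le L\le X^{3/14}$. Then
\[
  \sum_{L<\ell\le 2L}
  \Bigl|\sum_{n}\Lambda(n)\,w\Bigl(\frac nX\Bigr)
        e\bigl(\ell\sqrt{X-n}\bigr)\Bigr|
  \lesssim
  X^{53/56}L^{1/4}.
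\]
\end{Theorem}

The plan of the proof goes back to the work of Balog \cite{Balog1983} and
Harman \cite{Harman1983} on $\sqrt p$ modulo one. After a Mellin transform,
the sum over the auxiliary variable is kept as one factor in a mean value of
Dirichlet polynomials. For $\sqrt p$ this factor is itself a Dirichlet
polynomial. For $\sqrt{X-p}$ it is a sum $W(t)$ of $L$ terms whose phases
are not linear in $t$, see \eqref{W-def}, and the divisor bound is no longer
available for its moments. Our main task is to prove that, on a range
$t\approx T=LX^{1/2}$,
\begin{equation}
\label{moments}
  \int |W(t)|^6\,\dx t\lesssim TL^4
  \qquad\text{and}\qquad
  \int |W(t)|^4\,\dx t\lesssim TL^2+T^{1/2}L^4.
\end{equation}
For the first bound we adapt the Hal\'asz--Montgomery method
\cite{Montgomery1971}, with Huxley's subdivision \cite{Huxley1972}. The second
comes from the fact that the first two $t$-derivatives of the phases lie on a
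strictly convex curve. After Heath-Brown's decomposition of $\Lambda$
\cite{HeathBrown1982}, the fourth moment disposes of everything except products
of five factors of nearly equal length, and these are covered by the sixth.
The distance from $1/4$ is due to the amount by which the bounds in
\eqref{moments} exceed the diagonal terms $TL^3$ and $TL^2$.

\section{Settings}
\label{settings}

Throughout the paper $K=X^{1/2}$. In this section and the next two we assume
that $0<\eps\le1/10$ and
\begin{equation}
\label{H-range}
  \tfrac12X^{2/7+\eps}\le H\le 2X^{2/7+\eps}.
\end{equation}
This is enough for Theorem~\ref{main}. Indeed, a longer interval inside
$(X,2X]$ can be cut into equal parts of length between $X^{2/7+\eps}$ and
$2X^{2/7+\eps}$. Each part satisfies \eqref{H-range} with respect to its own
left endpoint, and the main terms telescope.

Choose a smooth function $w_0\colon\R\to[0,1]$, supported in $[0,1]$, with
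$w_0^{(j)}\ll_j\eta^{-j}$. We require that it vanishes within distance $\eta$
of $\{0,u_0,1\}$ and equals $1$ at the points of $[0,1]$ whose distance from
this set is at least $2\eta$. Its total variation is $O(1)$.

If $X<n+m^2\le X+H$ and $w_0(n/X)\ne1$, then $1-m^2/X$ lies within $3\eta$ of
$\{0,u_0,1\}$. There are $O(\eta^{1/2}K)$ such $m$, and at most $H+1$ values of
$n$ for each of them. Therefore the weight $w_0(n/X)$ can be inserted at the
cost of $O(\eta^{1/2}HK\log X)$.

Let $\psi(x)=x-\lfloor x\rfloor-1/2$. The interval $(y_0,y_1]$ contains
$y_1-y_0+\psi(y_0)-\psi(y_1)$ integers. Summing first over $m$, we find that
\begin{align}
\notag
  \sum_{X<N\le X+H}r(N)
  &=
  \sum_n\Lambda(n)\,w_0\Bigl(\frac nX\Bigr)
    \bigl(\sqrt{X+H-n}-\sqrt{X-n}\bigr)\\
\notag
  &\qquad+
  \sum_n\Lambda(n)\,w_0\Bigl(\frac nX\Bigr)
    \bigl(\psi(\sqrt{X-n})-\psi(\sqrt{X+H-n})\bigr)\\
\notag
  &\qquad+O(\eta^{1/2}HK\log X)\\
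\label{splitting}
  &=\I_1+\I_2+O(\eta^{1/2}HK\log X),
\end{align}
where $\I_1$ and $\I_2$ denote the two sums over $n$.

\section{Evaluation of $\I_1$}

On $[0,(1-\eta)X]$ the function $d(x)=\sqrt{X+H-x}-\sqrt{X-x}$ is increasing,
and
\[
  d(x)=\frac{H}{2\sqrt{X-x}}\Bigl(1+O\Bigl(\frac{H}{\eta X}\Bigr)\Bigr).
\]
So $w_0(x/X)d(x)$ has total variation $O(\eta^{-1/2}H/K)$. Partial summation
and \eqref{PNT} give
\begin{equation}
\label{I1-eval}
  \I_1
  =
  \frac{HK}2\int_0^1\frac{w_0(u)}{\sqrt{1-u}}\,\dx u+O(\eta^{1/2}HK)
  =
  HK+O(\eta^{1/2}HK).
\end{equation}

\section{Estimation of $\I_2$ and proof of Theorem \ref{main}}

Here we take Theorem~\ref{expsum} for granted; it is proved in
\S\ref{polynomials}. For $X\le Y\le X+H$ let
\[
  S_\ell(Y)=\sum_n\Lambda(n)\,w_0\Bigl(\frac nX\Bigr)e\bigl(\ell\sqrt{Y-n}\bigr),
\]
and let $S^*_\ell(Y)$ be the same sum with the extra factor $(1-n/Y)^{-1/2}$.
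Then
\begin{equation}
\label{derivative}
  S_\ell'(Y)=\pi i\ell\,Y^{-1/2}S^*_\ell(Y).
\end{equation}
Since $H/X$ is much smaller than $\eta$, the functions $w_0(uY/X)$ and
$w_0(uY/X)(1-u)^{-1/2}$ are admissible when $X$ is replaced by $Y$.
Put $M=\lfloor X^{3/14-\eps/2}\rfloor$. Summing Theorem~\ref{expsum} over
dyadic ranges, we get
\begin{equation}
\label{S-bound}
  \sum_{0<|\ell|\le M}\bigl(|S_\ell(Y)|+|S^*_\ell(Y)|\bigr)
  \lesssim X^{1-\eps/8}
\end{equation}
uniformly in $Y$.

The weights $\Lambda(n)w_0(n/X)$ are non-negative and $S_0(Y)\ll X$.
Hence Lemma~\ref{Vaaler} yields
\[
  \I_2
  \ll
  \sum_{0<|\ell|\le M}\frac{|S_\ell(X+H)-S_\ell(X)|}{|\ell|}
  +
  \frac1M\sum_{0<|\ell|\le M}\bigl(|S_\ell(X)|+|S_\ell(X+H)|\bigr)
  +
  \frac XM .
\]
By \eqref{derivative}, \eqref{S-bound} and \eqref{H-range}, it follows that
\begin{equation}
\label{I2-estim}
  \I_2
  \lesssim
  \Bigl(\frac HK+\frac1M\Bigr)X^{1-\eps/8}+X^{11/14+\eps/2}
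  \ll
  HKX^{-\eps/8}.
\end{equation}
Finally, $\frac23((X+H)^{3/2}-X^{3/2})=HK(1+O(H/X))$. Thus \eqref{splitting},
\eqref{I1-eval} and \eqref{I2-estim} prove Theorem~\ref{main} with $c=c_0/3$.

\section{Inserting Dirichlet polynomials and proof of Theorem \ref{expsum}}
\label{polynomials}

From now on $w$ is admissible and $1/2\le L\le X^{3/14}$. We set
\[
  T=LK\le X^{5/7},
  \qquad
  J=[\eta T/20,\,4T/\eta],
\]
and we write $\|\cdot\|_p$ for the norm of $L^p(J)$. The variable $\ell$ always
runs over $(L,2L]$.

We remove the absolute values in Theorem~\ref{expsum} by means of complex
numbers $c_\ell$ of modulus $1$. By Lemma~\ref{HB} it is then enough to show
that
\begin{equation}
\label{goal}
  \Sigma
  :=
  \sum_\ell c_\ell\sum_n(a_1*\dots*a_s)(n)\,w\Bigl(\frac nX\Bigr)
    e\bigl(\ell\sqrt{X-n}\bigr)
  \lesssim X^{53/56}L^{1/4}
\end{equation}
for each of the convolutions described there. We may assume that
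$Z=\prod_i(2N_i)$ satisfies $\eta X\ll Z\ll X$, since otherwise $\Sigma=0$.
Write $2N_i=Z^{\alpha_i}$, so that $\alpha_i\ge0$ and $\sum_i\alpha_i=1$,
and let
\[
  P_i(t)=\sum_n a_i(n)e(-t\log n),
  \qquad
  F=P_1\cdots P_s .
\]
By the \emph{exponent} of a product of some of the $P_i$ we mean the sum
$\beta$ of the corresponding $\alpha_i$. Such a product has length
$\approx X^\beta$ and coefficients $\lesssim1$.

With $g(v)=\sqrt{1-e^v}$, define
\begin{equation}
\label{V-def}
  I_\ell(t)=\int_{-\infty}^0 w(e^v)\,e\bigl(\ell Kg(v)+tv\bigr)\,\dx v,
  \qquad
  V(t)=\sum_\ell c_\ell I_\ell(t).
\end{equation}
Fourier inversion at $v=\log(n/X)$ gives
$\Sigma=\int_\R F(t)V(t)e(t\log X)\,\dx t$. By \eqref{tails} below, the values
$t\notin J$ are negligible, so
\begin{equation}
\label{basic}
  \Sigma\ll 1+\int_J|F(t)V(t)|\,\dx t .
\end{equation}
In \S\S\ref{stationary}--\ref{fourth} we prove \eqref{moments}, with the
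integrals taken over $J$, and we show that
$\|V\|_p\lesssim T^{-1/2}(\|W\|_p+1)$ for $p=4,6$.
Since $L\le X^{3/14}$, these facts imply
\begin{align}
\label{V4}
  \|V\|_4
  &\lesssim L^{1/4}K^{-1/4}+L^{5/8}K^{-3/8}
  \ll X^{-3/56}\bigl(LX^{-3/14}\bigr)^{1/4},\\
\label{V6}
  \|V\|_6
  &\lesssim L^{1/3}K^{-1/3}
  \le X^{-2/21}\bigl(LX^{-3/14}\bigr)^{1/4}.
\end{align}
By H\"older's inequality, \eqref{goal} follows from
\eqref{basic}--\eqref{V6} as soon as
\begin{equation}
\label{F-goal}
  \|F\|_{4/3}\lesssim X^{59/56}
  \qquad\text{or}\qquad
  \|F\|_{6/5}\lesssim X^{23/21}.
\end{equation}
We check this in each of the three cases of Lemma~\ref{combinatorial}.

\subsection{A factor of intermediate length}

Suppose that $F=AB$, where $B$ has exponent $\beta\in[1/4,11/28]$.
Applying \eqref{MVT} to $A$ and to $B^2$, we get
\[
  \|F\|_{4/3}\le\|A\|_2\|B\|_4
  \lesssim
  X^{1/2}\bigl(X^{5/7}+X^{1-\beta}\bigr)^{1/2}
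         \bigl(X^{5/7}+X^{2\beta}\bigr)^{1/4}.
\]
For $\beta\le5/14$ the resulting power of $X$ is at most $1/2+3/8+5/28$.
For $\beta\ge5/14$ it is at most $1/2+5/14+11/56$. Both numbers equal $59/56$.

\subsection{A long factor}

Suppose that $\alpha_i>11/28$ for some $i$. Then $N_i>X^{1/5}$, so
\eqref{zeta4} applies to $P_i$. The product $A$ of the remaining factors has
exponent less than $17/28<5/7$. Hence
\[
  \|F\|_{4/3}\le\|A\|_2\|P_i\|_4
  \lesssim X^{1/2+5/14+5/28}=X^{58/56}.
\]

\subsection{Five factors}

In the remaining case $F=Q_1\cdots Q_5$, and the product of any three of the
$Q_j$ has exponent less than $17/28$. Reading indices modulo $5$, we obtain
from H\"older's inequality and \eqref{MVT} that
\[
  \int_J|F|^{6/5}
  =
  \int_J\prod_{j=1}^5|Q_jQ_{j+1}Q_{j+2}|^{2/5}
  \le
  \prod_{j=1}^5\Bigl(\int_J|Q_jQ_{j+1}Q_{j+2}|^2\Bigr)^{1/5}
  \lesssim X^{5/7+3/5}.
\]
Therefore $\|F\|_{6/5}\lesssim X^{25/42+1/2}=X^{23/21}$.

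\medskip
So \eqref{F-goal} holds in every case, and Theorem~\ref{expsum} follows.

\section{Lemmas}

We begin with some classical inequalities. Let $f$ be real and smooth on an
interval $I$, and let $\lambda>0$. If $f'$ is monotonic and $|f'|\ge\lambda$,
then
\begin{equation}
\label{first-der}
  \int_I e(f(t))\,\dx t\ll\lambda^{-1};
\end{equation}
see \cite[Lemma 4.2]{Titchmarsh1986}. For sums we have
\begin{equation}
\label{vdC}
  \sum_{n\in I}e(f(n))\ll
  \begin{cases}
    \lambda^{-1}
      &\text{if $f'$ is monotonic and $\lambda\le|f'|\le1/2$,}\\
    C|I|\lambda^{1/2}+\lambda^{-1/2}+1
      &\text{if $\lambda\le|f''|\le C\lambda$;}
  \end{cases}
\end{equation}
see \cite[Theorems 2.1 and 2.2]{GrahamK1991}. By partial summation or
integration, a weight can be inserted in these bounds at the cost of a factor
equal to its supremum plus its total variation. We also use Bombieri's form of
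the Hal\'asz--Montgomery inequality \cite[Chapter 1]{Montgomery1971}: in any
inner product space,
\begin{equation}
\label{HM}
  \sum_{r\le R}|\langle\xi,\varphi_r\rangle|^2
  \le
  \langle\xi,\xi\rangle
  \max_{r\le R}\sum_{r'\le R}|\langle\varphi_r,\varphi_{r'}\rangle| .
\end{equation}

\begin{Lemma}[Vaaler \cite{Vaaler1985}]
\label{Vaaler}
For every integer $M\ge1$ there are coefficients $\gamma_\ell\ll1/|\ell|$ and
$\gamma'_\ell\ll1/M$ such that, for all real $x$,
\[
  \Bigl|\psi(x)-\sum_{0<|\ell|\le M}\gamma_\ell e(\ell x)\Bigr|
  \le\sum_{|\ell|\le M}\gamma'_\ell e(\ell x).
\]
\end{Lemma}

The next statement is Heath-Brown's identity of order $5$, with each variable
split into dyadic ranges.

\begin{Lemma}[Heath-Brown \cite{HeathBrown1982}]
\label{HB}
On $[1,X]$ the function $\Lambda$ is a linear combination, with bounded
coefficients, of $O(\log^{10}X)$ Dirichlet convolutions $a_1*\dots*a_s$ with
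$s\le10$. Each $a_i$ is $O(\log X)$ and is supported on an interval
$(N_i,2N_i]$ with $1/2\le N_i\le X$. If $N_i>X^{1/5}$, then on this interval
either $a_i(n)=1$ throughout or $a_i(n)=\log n$ throughout.
\end{Lemma}

\begin{Lemma}
Let $P(t)=\sum_{n\le2N}b(n)e(-t\log n)$ with $b(n)\lesssim1$. Then
\begin{equation}
\label{MVT}
  \|P\|_2^2\lesssim N(T+N).
\end{equation}
If $1/2\le N\le X$ and $b$ is the restriction of $1$ or of $\log$ to $(N,2N]$,
then
\begin{equation}
\label{zeta4}
  \|P\|_4^4\lesssim N^2T .
\end{equation}
\end{Lemma}

\begin{proof}
The first bound is the mean value theorem for Dirichlet polynomials
\cite[Theorem 6.1]{Montgomery1971}. For the second, let $t\in J$ and
$N<N'\le2N$. Apply Perron's formula to $\zeta(z+2\pi it)$, truncated at height
$T'=\eta T/20$, and move the line of integration to $\Re z=1/2$. The pole is not
crossed, since $t\ge T'$. The truncation and the horizontal segments contribute
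$\lesssim N^{1/2}+N/T\ll N^{1/2}$, because $T\ge X^{1/2}/2$. Thus
\[
  \sum_{N<n\le N'}e(-t\log n)
  \lesssim
  N^{1/2}\Bigl(1+\int_{-T'}^{T'}
    \bigl|\zeta\bigl(\tfrac12+i(y+2\pi t)\bigr)\bigr|\frac{\dx y}{1+|y|}\Bigr).
\]
By partial summation $P(t)$ obeys the same bound. Now \eqref{zeta4} follows from
Minkowski's inequality and the classical estimate
$\int_0^Y|\zeta(1/2+iy)|^4\,\dx y\ll Y\log^4Y$ for $Y\ge2$; see
\cite[Chapter 7]{Titchmarsh1986}.
\end{proof}

\begin{Lemma}
\label{combinatorial}
Let $\alpha_1,\dots,\alpha_s$ be non-negative with sum $1$. Then one of the
following holds:
\begin{enumerate}
\item[(i)] some subsum lies in $[1/4,11/28]$;
\item[(ii)] some $\alpha_i$ exceeds $11/28$;
\item[(iii)] the $\alpha_i$ can be divided into five groups, any three of which
have total less than $17/28$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that (i) and (ii) fail, so that every $\alpha_i$ is less than $1/4$.
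Call $\alpha_i$ small if $\alpha_i\le1/7$. The interval in (i) has length $1/7$.
Hence a subsum less than $1/4$ stays less than $1/4$ when small terms are added
to it one at a time. In particular, not all terms are small.

Put all the small terms in one group together with one term that is not small,
and let each remaining term form a group by itself. Every group has total in
$(1/7,1/4)$, so there are at least five groups. Any two of them have total
greater than $2/7$, and hence greater than $11/28$. Six groups would then have
total greater than $1$. So there are exactly five, and any three have total
less than $1-11/28$.
\end{proof}

\section{Stationary phase for $I_\ell(t)$}
\label{stationary}

For $v<0$ we have
\[
  g'(v)=-\frac{e^v}{2(1-e^v)^{1/2}},
  \qquad
  g''(v)=-\frac{e^v(2-e^v)}{4(1-e^v)^{3/2}} .
\]
Wherever $e^v\gg\eta^2$ and $1-e^v\gg\eta^2$, we therefore have
\begin{equation}
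\label{g-bounds}
  -g''(v)\approx1
  \qquad\text{and}\qquad
  g^{(j)}(v)\lesssim1\quad\text{for each fixed $j$.}
\end{equation}

On the support of $w(e^v)$ the quantity $-\ell Kg'(v)$ lies between $\eta T/4$
and $T(2/\eta)^{1/2}$. So for $t\notin J$ the derivative of the phase in
\eqref{V-def} has modulus $\gg\eta T+|t|$. Its higher derivatives are
$\lesssim T$, and $T\ge X^{1/2}/2$. Repeated integration by parts gives
\begin{equation}
\label{tails}
  I_\ell(t)\ll(T+|t|)^{-10}\qquad\text{for $t\notin J$.}
\end{equation}

Now let $t\in J$ and put $x=\ell K/t$, so that $\eta/4\le x\le40/\eta$.
The equation $\ell Kg'(v)+t=0$ has the single solution $v_0=-h(x)$, where
\begin{equation}
\label{h-def}
  h(x)=\log\frac{1+\sqrt{1+x^2}}2 .
\end{equation}
Let $\phi(t,\ell)=\ell Kg(v_0)+tv_0$; this makes sense for real $\ell$ as well.
Since $v_0$ is a stationary point,
\begin{equation}
\label{phi-t}
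  \frac{\partial\phi}{\partial t}(t,\ell)=-h\Bigl(\frac{\ell K}t\Bigr).
\end{equation}
The bounds \eqref{g-bounds} hold on an interval of length $\lesssim1$ which
contains $v_0$ and the support of $w(e^v)$. On this interval we use the variable
\[
  y=(v-v_0)\Bigl(-2\int_0^1(1-z)\,g''\bigl(v_0+z(v-v_0)\bigr)\,\dx z\Bigr)^{1/2}.
\]
By Taylor's formula the phase becomes $\phi(t,\ell)-\ell Ky^2/2$. From
$y\,\dx y/\dx v=g'(v_0)-g'(v)$ we see that $\dx y/\dx v\approx1$.
Hence $b(y)=w(e^v)\,\dx v/\dx y$ is smooth, is supported on a set of measure
$\lesssim1$, and has derivatives $\lesssim1$ of each fixed order.
Parseval's formula gives
\begin{align*}
  \int_\R b(y)\,e\Bigl(-\frac{\ell Ky^2}2\Bigr)\dx y
  &=
  \frac{e(-1/8)}{(\ell K)^{1/2}}
  \int_\R\widehat b(z)\,e\Bigl(\frac{z^2}{2\ell K}\Bigr)\dx z\\
  &=
  \frac{e(-1/8)}{(\ell K)^{1/2}}\,b(0)
  +O\Bigl(T^{-3/2}\int_\R z^2|\widehat b(z)|\,\dx z\Bigr).
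\end{align*}
As $b(0)=w(e^{v_0})|g''(v_0)|^{-1/2}$, we conclude that
\[
  I_\ell(t)-t^{-1/2}a(x)\,e(\phi(t,\ell))\lesssim T^{-3/2},
  \qquad\text{where}\quad
  a(x)=\frac{e(-1/8)\,w(e^{-h(x)})}{|x\,g''(-h(x))|^{1/2}} .
\]
The supremum and the total variation of $a$ are $\lesssim1$. Setting
\begin{equation}
\label{W-def}
  W(t)=\sum_\ell c_\ell\,a\Bigl(\frac{\ell K}t\Bigr)e(\phi(t,\ell)),
\end{equation}
we have $V(t)-t^{-1/2}W(t)\lesssim LT^{-3/2}$ on $J$. Since $L\le T^{3/4}$, this
proves the inequality $\|V\|_p\lesssim T^{-1/2}(\|W\|_p+1)$, for $p=4,6$, that
was used in \S\ref{polynomials}.

We record the derivatives of $h$. With $\kappa=\sqrt{1+x^2}=2e^{h(x)}-1$,
\begin{equation}
\label{h-der}
  h'(x)=\frac{x}{\kappa(1+\kappa)},
  \qquad
  xh'(x)=1-\frac1\kappa,
  \qquad
  h''(x)=\frac{1+\kappa-\kappa^2}{\kappa^3(1+\kappa)} .
\end{equation}
Thus $h'(x)\approx1$ for $\eta/4\le x\le40/\eta$. The function $h''$ vanishes
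only when $\kappa=(1+\sqrt5)/2$, that is, when $e^{-h(x)}=u_0$. This is why
$u_0$ was removed from the support of $w$. In the same range of $x$,
\begin{equation}
\label{h2}
  |h''(x)|\approx1\qquad\text{if}\quad|e^{-h(x)}-u_0|\ge\eta/4 .
\end{equation}

\section{The sixth moment of $W$}
\label{sixth}

This section contains the proof of the first bound in \eqref{moments}.
For $t\in J$ let $\varphi_t$ be the vector with entries
$a(\ell K/t)e(\phi(t,\ell))$. Then $\langle\varphi_t,\varphi_t\rangle\lesssim L$.
We claim that
\begin{equation}
\label{kernel}
  \langle\varphi_t,\varphi_{t'}\rangle\lesssim\frac LD+D^{1/2}
  \qquad\text{if $t,t'\in J$ and $1\le D=|t-t'|\le L^2$.}
\end{equation}
By \eqref{phi-t}, the phase in this inner product is
\[
  f(\ell)=-\int_{t'}^t h\Bigl(\frac{\ell K}\tau\Bigr)\dx\tau .
\]
The amplitude vanishes unless $|e^{-h(\ell K/t)}-u_0|\ge\eta/2$, and this
condition defines at most two intervals of real $\ell$. Since
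$D/T\le L/K\le X^{-2/7}$, on each of these intervals \eqref{h2} applies to
$x=\ell K/\tau$ for all $\tau$ between $t$ and $t'$, and $h''(x)$ has constant
sign. As $K/\tau\approx1/L$, it follows that $f'$ is monotonic there, with
\[
  |f'|\approx D/L
  \qquad\text{and}\qquad
  |f''|\approx D/L^2 .
\]
If $|f'|\le1/2$ on the whole interval, the first bound in \eqref{vdC} gives a
contribution $\lesssim L/D$. Otherwise $L\lesssim D$, and the second bound gives
$\lesssim D^{1/2}+LD^{-1/2}\lesssim D^{1/2}$. This proves \eqref{kernel}.

Fix $\delta>0$. For $1\le U\le\sup_J|W|$ let
$E(U)=\{t\in J\colon|W(t)|\ge U\}$, and put
\[
  T_0=X^{-\delta}U^4L^{-2}.
\]
Since $U\lesssim L$, we have $T_0\le L^2\le T$ for large $X$.

Suppose first that $T_0\ge1$. Consider $R$ points of $E(U)$ which lie in an
interval of length $T_0$ and are at mutual distance at least $1$.
By \eqref{HM} and \eqref{kernel},
\[
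  RU^2\lesssim L\bigl(L+RT_0^{1/2}\bigr)=L^2+X^{-\delta/2}RU^2 .
\]
For large $X$ the last term can be absorbed on the left, so
$R\lesssim L^2U^{-2}$. Taking a maximal family of such points, we see that the
part of $E(U)$ in the interval has measure $\lesssim L^2U^{-2}$.
We can cover $J$ by $\lesssim T/T_0$ intervals of length $T_0$. Hence
\[
  U^6|E(U)|\lesssim X^{\delta}TL^4 .
\]
If instead $T_0<1$, then $U^6\le X^{2\delta}L^3$, and trivially
$U^6|E(U)|\lesssim X^{2\delta}TL^4$.

We now sum over $U=1,2,4,\dots$, and note that the set where $|W|<1$
contributes $\lesssim T$. Since $\delta$ is arbitrary, we obtain
$\|W\|_6^6\lesssim TL^4$.

\section{The fourth moment of $W$}
\label{fourth}

It remains to prove the second bound in \eqref{moments}. Put
$\lambda=T^{-1/2}$, so that $L\lambda\le1$. Expanding the fourth power, we have
\[
  \|W\|_4^4
  \le
  \sum_{\ell_1,\dots,\ell_4}\Bigl|\int_J\mathcal{A}(t)\,e(\Phi(t))\,\dx t\Bigr| .
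\]
Here $\mathcal{A}$ is a product of four amplitudes, so its supremum and total
variation are $\lesssim1$. By \eqref{phi-t},
\[
  -\Phi'(t)=G(t):=h_1+h_2-h_3-h_4,
  \qquad\text{where}\quad h_j=h(\ell_jK/t).
\]
By \eqref{h-der},
\begin{equation}
\label{G-der}
  -tG'(t)=q(h_1)+q(h_2)-q(h_3)-q(h_4),
  \qquad\text{where}\quad q(z)=1-\frac1{2e^z-1}.
\end{equation}
Since $q(h_j)=1-t(t^2+\ell_j^2K^2)^{-1/2}$, the function $G'$ is algebraic of
bounded degree. It therefore vanishes identically or has $O(1)$ zeros, and $J$
splits into $O(1)$ intervals on which $G$ is monotonic. In particular the set
\[
  \Omega=\Omega(\ell_1,\dots,\ell_4)=\{t\in J\colon|G(t)|\le\lambda\}
\]
is a union of $O(1)$ intervals. Applying \eqref{first-der} outside $\Omega$,
we get
\begin{equation}
\label{sublevel}
  \|W\|_4^4\lesssim T^{1/2}L^4+\sum_{\ell_1,\dots,\ell_4}|\Omega| .
\end{equation}

Fix $\ell_1$, $\ell_3$, $\ell_4$ and let
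$\Delta=|\ell_3-\ell_1|\,|\ell_4-\ell_1|/L^2$. Since $h'\approx1$, we have
$|h_3-h_1|\,|h_4-h_1|\approx\Delta$ on $J$. For $t\in\Omega$, the numbers $h_j$
and $h_3+h_4-h_1=h_2-G(t)$ all lie in the interval
$\mathcal{H}=[\frac12h(\eta/4),\,2h(40/\eta)]$. So, for any smooth real function
$f$ on $\mathcal{H}$, the mean value theorem for second differences gives a point
$z\in\mathcal{H}$ such that
\begin{equation}
\label{second-diff}
  f(h_1)+f(h_2)-f(h_3)-f(h_4)
  =
  f''(z)(h_3-h_1)(h_4-h_1)+O\bigl(\lambda\sup_{\mathcal{H}}|f'|\bigr).
\end{equation}
We use this identity twice.

First take $f(z)=2(e^{2z}-e^z)^{1/2}$, the inverse function of $h$. Its first two
derivatives are $\lesssim1$ on $\mathcal{H}$, and $f(h_j)=\ell_jK/t$. Hence, if
$\Omega$ is not empty,
\[
  \ell_1+\ell_2-\ell_3-\ell_4\lesssim L\Delta+L\lambda\le L\Delta+1 .
\]
So only $\lesssim1+L\Delta$ values of $\ell_2$ contribute to \eqref{sublevel}.

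Next take $f=q$. On $\mathcal{H}$ we have $|q'|\le2$ and
\[
  -q''(z)=\frac{2e^z(2e^z+1)}{(2e^z-1)^3}\approx1 .
\]
Let $\Delta>0$. By \eqref{G-der} and \eqref{second-diff}, either
$\Delta\lesssim\lambda$, or $\Delta/T\lesssim|G'(t)|$ for all $t\in\Omega$.
In the first case we use $|\Omega|\lesssim T$. In the second we use that
$|G|\le\lambda$ on each of the $O(1)$ components of $\Omega$. Either way,
\[
  |\Omega|\lesssim T\lambda/\Delta .
\]

There are $O(L^2)$ triples $(\ell_1,\ell_3,\ell_4)$ with $\Delta=0$, and each of
them contributes $\lesssim T$ to the sum in \eqref{sublevel}. Over the other
triples we have $\sum\Delta^{-1}\lesssim L^3$. Altogether,
\[
  \sum_{\ell_1,\dots,\ell_4}|\Omega|
  \lesssim
  TL^2+T\lambda\sum_{\substack{\ell_1,\ell_3,\ell_4\\ \Delta>0}}
    \Bigl(\frac1\Delta+L\Bigr)
  \lesssim
  TL^2+T^{1/2}L^4 .
\]
Together with \eqref{sublevel}, this completes the proof of \eqref{moments}.

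\begin{thebibliography}{99}

\bibitem{Balog1983}
A.~Balog, \emph{On the fractional part of $p^\theta$},
Arch. Math. (Basel) \textbf{40} (1983), 434--440.

\bibitem{GrahamK1991}
S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's Method of Exponential
Sums}, Cambridge University Press, 1991.

\bibitem{HardyL1923}
G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of `Partitio Numerorum';
III: On the expression of a number as a sum of primes},
Acta Math. \textbf{44} (1923), 1--70.

\bibitem{Harman1983}
G.~Harman, \emph{On the distribution of $\sqrt p$ modulo one},
Mathematika \textbf{30} (1983), 104--116.

\bibitem{HeathBrown1982}
D.~R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized
Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

\bibitem{Huxley1972}
M.~N. Huxley, \emph{On the difference between consecutive primes},
Invent. Math. \textbf{15} (1972), 164--170.

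\bibitem{IwaniecK2004}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem{LanguascoZ2017}
A.~Languasco and A.~Zaccagnini, \emph{Short intervals asymptotic formulae for
binary problems with primes and powers, I: density $3/2$},
Ramanujan J. \textbf{42} (2017), 371--383.

\bibitem{Mikawa1993}
H.~Mikawa, \emph{On the sum of a prime and a square},
Tsukuba J. Math. \textbf{17} (1993), 299--310.

\bibitem{Montgomery1971}
H.~L. Montgomery, \emph{Topics in Multiplicative Number Theory},
Lecture Notes in Math. 227, Springer, 1971.

\bibitem{PerelliP1995}
A.~Perelli and J.~Pintz, \emph{Hardy--Littlewood numbers in short intervals},
J. Number Theory \textbf{54} (1995), 297--308.

\bibitem{Suzuki2018}
Y.~Suzuki, \emph{On the sum of a prime power and a power in short intervals},
arXiv:1807.10150.

\bibitem{Titchmarsh1986}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, second ed.,
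Oxford University Press, 1986.

\bibitem{Vaaler1985}
J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis},
Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\end{thebibliography}

\end{document}
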